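\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ud}{\mathrm d}
\newcommand{\ind}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tangent lines in a stopping game with foresight]
{A tangent-line proof of equilibrium\\ in a stopping game with foresight}
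\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A55, 91A27, 60G40, 60G44}

\begin{document}

\begin{abstract}
De Angelis, Hobson and Palczewski constructed a perfect Bayesian equilibrium
for a zero-sum stopping game in which the minimiser knows in advance where a
Brownian motion will leave the unit interval. We give a short, self-contained
proof of their theorem under the same hypotheses. The equilibrium is encoded in
the tangent lines of one convex and one concave function, which are linked by a
linear ordinary differential equation. Evaluated along the Brownian motion and
its running maximum, these lines are Az\'ema--Yor martingales, and the
saddle-point inequalities follow from pathwise comparisons and optional
sampling. The proof uses no free boundary problem and no stochastic calculus
for conditioned diffusions, and stopping at time zero needs no separate
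verification.
\end{abstract}

\maketitle

\section{Introduction}

Two players watch a Brownian motion $X$ until it leaves $(0,1)$, and either of
them may end the game earlier. The minimiser pays the maximiser $f(X)$ if she
stops first, and $g(X)\le f(X)$ if he does. With equal information this is a
one-dimensional Dynkin game, and such games can be solved by means of concave
functions; see Ekstr\"om and Villeneuve \cite{EV}.

De Angelis, Hobson and Palczewski \cite{DHP} study the variant in which the
minimiser is told the exit point $\theta\in\{0,1\}$ at the outset. Their main
result \cite[Thm.~6.7]{DHP} is an explicit perfect Bayesian equilibrium (PBE)
driven by a running maximum $M$ of $X$. The maximiser stops when $X$ falls to a
level $c(M)$. The minimiser waits if $\theta=0$. If $\theta=1$ she stops at
random at new maxima, with survival probability proportional to a function
$\Gamma(M)$. In this paper we give a simpler proof of that theorem, including
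the Markov property of the strategies and the formula for the value.

Dynkin games with asymmetric information were analysed through variational
inequalities by Gr\"un \cite{Grun} and by Gensbittel and Gr\"un \cite{GG}.
De Angelis, Ekstr\"om and Glover \cite{DEG} obtained a verification theorem and
an explicit equilibrium when the private information is a drift. General
existence results are due to De Angelis, Merkulov and Palczewski \cite{DMP},
and a martingale characterisation of saddle points to De Angelis, Palczewski
and Smith \cite{DPS}.

The only earlier proof that we know for the game with foresight is the one in
\cite{DHP}. It turns the conditions of \cite{DPS} into three coupled free
boundary problems, solves a differential equation that is singular at its
terminal point, and obtains $\Gamma$ as a quotient involving the solution.
Positivity and monotonicity of $\Gamma$ and three obstacle conditions are then
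checked in turn. The verification applies It\^o's formula under each of the two
conditioned laws, and once more for the maximiser. A further argument treats
the initial states at which the minimiser may stop immediately.

Our proof differs in three ways. First, we read the hypotheses geometrically:
$F(y)=yf(y)$ is convex, and $c(m)$ is the point where its tangent at $m$ meets
the graph of $yg(y)$. The obstacle condition for $\theta=1$ then just says that
a convex function lies above its tangents. Second, we reverse the construction
and \emph{define} $\Gamma$ by a linear equation that is regular at the terminal
point. Its sign and monotonicity can be read off that equation, and the value
for $\theta=0$ is given by the tangents of a function $H$ with
$H''=-\Gamma F''$. Third, we verify optimality under the Brownian law alone.
The two families of tangents give two martingales, and the same pair yields
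both saddle-point inequalities, with or without an atom at time zero. As a
by-product the theorem holds for a somewhat larger set of initial beliefs.

The martingales are those of Az\'ema and Yor \cite{AY}; see also Ob\l\'oj
\cite{Obloj} and Carraro, El Karoui and Ob\l\'oj \cite{CEO}. Bounding a
functional of the maximum by a martingale, path by path, is a known technique:
see Hobson \cite{Hobson} and Ob\l\'oj, Spoida and Touzi \cite{OST}. So is the
use of concave majorants in optimal stopping, for which see Dayanik and
Karatzas \cite{DK}. The model, the equilibrium concept and the strategies
belong to \cite{DHP}, where it is also observed that the weighted value
functions are affine in the state. We indicate in the text the other steps that
have a counterpart there. No result of \cite{DHP} or \cite{DPS} is used in our
proof.

\subsection{Structure of the paper}
Section \ref{sec:problem} sets up the game. Section \ref{sec:PBE} recalls the
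equilibrium concept and outlines the theorem. Section \ref{sec:lines}, which is
deterministic, constructs the tangent lines. The theorem is stated and proved
in Section \ref{sec:equil}, and Section \ref{sec:examples} revisits two
examples.

\section{Problem formulation}\label{sec:problem}

Under $\sP_x$, let $X$ be a Brownian motion started at $x\in(0,1)$ and frozen
at $T=\inf\{t\ge0:X_t\in\{0,1\}\}$. Put $\theta=X_T$. Player 2, the maximiser,
observes the filtration $\bF^2=(\cF^2_t)$ of $X$. Player 1, the minimiser,
observes $\bF^1=(\cF^2_t\vee\sigma(\theta))$.

\begin{definition}
For $i=1,2$, the class $\cT_R(\bF^i)$ of randomised stopping times consists of
the times $\inf\{t\ge0:\xi_t>Z_i\}$. Here the \emph{generating process} $\xi$
is $\bF^i$-adapted, right-continuous, non-decreasing and $[0,1]$-valued, with
$\xi_T=1$. The \emph{devices} $Z_1,Z_2$ are uniform on $(0,1)$, and
$X,Z_1,Z_2$ are independent.
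\end{definition}

If the players choose $\tau\in\cT_R(\bF^1)$ and $\sigma\in\cT_R(\bF^2)$, then
Player 1 pays Player 2
\[
\cP(\sigma,\tau)=f(X_\tau)\ind_{\{\tau<\sigma\}}
+g(X_\sigma)\ind_{\{\sigma<\tau\}}+h(X_\tau)\ind_{\{\tau=\sigma\}}.
\]
The following hypotheses, those of \cite[Assumption 2.3]{DHP}, are in force
throughout.

\begin{assumption}\label{ass}
The functions $f,g,h:[0,1]\to\mathbb R$ satisfy:
\begin{itemize}
\item[(i)] $g\le h\le f$, with $f,g$ continuous and $h$ measurable;
\item[(ii)] $h(0)=g(0)$ and $h(1)=f(1)$;
\item[(iii)] $f,g\in C^2((0,1])$, and $f>g$, $f'>0$, $g'>0$ on $(0,1]$;
\item[(iv)] $\frac12g''(y)-\frac{g'(y)}{1-y}<0<\frac12f''(y)+\frac{f'(y)}{y}$
for $y\in(0,1)$, and $g$ is concave on $(0,x_g]$ for some $x_g\in(0,1]$;
\item[(v)] for each $m\in(0,1]$ the function
\[
\phi(y,m)=y\,\frac{f(m)-g(y)}{m-y}-mf'(m),\qquad 0\le y<m,
\]
has exactly one zero $c(m)$ in $(0,x_g\wedge m]$, and $c(m)<x_g\wedge m$;
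\item[(vi)] for all $y\in(c(1),1)$,
\[
1>\frac{c(1)g'(c(1))}{f'(1)}\ge
\frac{g(y)-g(c(1))}{y-c(1)}\,\frac{1-y}{f(1)-g(y)}.
\]
\end{itemize}
\end{assumption}

We work with the weighted payoffs
\[
F(y)=yf(y),\qquad G_1(y)=yg(y),\qquad G_0(y)=(1-y)g(y).
\]
The two inequalities in (iv) say exactly that $G_0''<0<F''$ on $(0,1)$. So $F$
is convex and $G_0$ is concave on $[0,1]$, and
\begin{equation}\label{eq:mix}
G_0+\gamma G_1=(1-\gamma)G_0+\gamma g
\quad\text{is concave on $[0,x_g]$ for every }\gamma\in[0,1].
\end{equation}

If Player 2 assigns probability $p\in(0,1)$ to $\{\theta=1\}$, the game is
evaluated under
$\bP^p_x=p\,\sP_x(\,\cdot\,|\theta=1)+(1-p)\,\sP_x(\,\cdot\,|\theta=0)$.
Since $\sP_x(\theta=1)=x$, we have
\begin{equation}\label{eq:density}
\frac{\ud\bP^p_x}{\ud\sP_x}=\frac{1-\theta+k\theta}{1-x+kx}
\quad\text{and}\quad p=\frac{kx}{1-x+kx},
\qquad\text{where } k=\Psi(x,p)\coloneqq\frac{p(1-x)}{x(1-p)}.
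\end{equation}
Let $\bG=(\cG_t)$ be the usual augmentation of $(\cF^2_t\vee\sigma(Z_1,Z_2))$.
Under $\sP_x$, the process $X$ is a bounded $\bG$-martingale with terminal
value $\theta$. Every $\sigma\in\cT_R(\bF^2)$ is a $\bG$-stopping time. The
next lemma expresses the payoff in terms of such times (cf.\
\cite[Sec.~2]{DHP}).

\begin{lemma}\label{lem:payoff}
For $\tau\in\cT_R(\bF^1)$ there are $\bG$-stopping times $\tau_0,\tau_1\le T$
with $\tau=\tau_j$ on $\{\theta=j\}$. For any such pair and any
$\sigma\in\cT_R(\bF^2)$,
\begin{equation}\label{eq:J}
\begin{aligned}
J(\sigma,\tau)&\coloneqq(1-x+kx)\,\bE^p_x[\cP(\sigma,\tau)]\\
&=\sE_x\big[(1-X_{\sigma\wedge\tau_0})\cP(\sigma,\tau_0)\big]
+k\,\sE_x\big[X_{\sigma\wedge\tau_1}\cP(\sigma,\tau_1)\big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For rational $q>0$ the event $\{\tau<q\}$ lies in $\cG_q\vee\sigma(\theta)$, so
it agrees on $\{\theta=j\}$ with some $E^j_q\in\cG_q$. Take
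$\tau_j(\omega)=T(\omega)\wedge\inf\{q:\omega\in E^j_q\}$.
By \eqref{eq:density},
$J(\sigma,\tau)=\sE_x[(1-\theta)\cP(\sigma,\tau_0)+k\theta\cP(\sigma,\tau_1)]$.
Now $\cP(\sigma,\tau_j)$ is $\cG_{\sigma\wedge\tau_j}$-measurable and
$\sE_x[\theta|\cG_{\sigma\wedge\tau_j}]=X_{\sigma\wedge\tau_j}$.
\end{proof}

\section{The equilibrium concept}\label{sec:PBE}

A \emph{profile} is a family $(\sigma^p,\tau^p)_{p\in(0,1)}$ with
$\tau^p=\tau^p_j$ on $\{\theta=j\}$, where
$\sigma^p,\tau^p_0,\tau^p_1\in\cT_R(\bF^2)$ have generating processes
$\zeta^p,\xi^{0,p},\xi^{1,p}$ that are jointly measurable functions of time,
the path of $X$ and $p$. For an $\bF^2$-stopping time $\eta$ write
\[
\bE^p_x[\,\Xi\,|\,\cF^2_\eta,\tau^p>\eta]
=\frac{\bE^p_x[\,\Xi\,\ind_{\{\tau^p>\eta\}}|\cF^2_\eta]}
{\bP^p_x(\tau^p>\eta|\cF^2_\eta)}.
\]
The \emph{belief} of Player 2 at a time $t<T$ is
$p_t=\bE^p_x[\theta\,|\,\cF^2_t,\tau^p>t]$, taken in a right-continuous
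version. If Player 1 may stop at time zero, $p_0$ can differ from $p$. The
following definition collects Definitions 3.3--3.5 of \cite{DHP}.

\begin{definition}\label{def:PBE}
Let $S\subset(0,1)^2$ be a Borel set containing the diagonal. A profile is a
\emph{PBE with admissible set $S$} if the following hold for every
$(x,p)\in S$.
\begin{itemize}
\item[(a)] $\bP^p_x$-a.s., for all $t<T$ we have
$\xi^{0,p}_t\vee\xi^{1,p}_t<1$ and $(X_t,p_t)\in S$.
\item[(b)] For $\nu\in\{\zeta,\xi^0,\xi^1\}$, every $\bF^2$-stopping time
$\eta<T$, every $s\ge0$ and every bounded Borel function $\varphi$, we have
$\bP^p_x$-a.s.\ on $\{\nu^p_\eta<1\}$
\[
\bE^p_x\Big[\varphi\Big(\frac{1-\nu^p_{\eta+s}}{1-\nu^p_\eta}\Big)\,\Big|\,
\cF^2_\eta,\tau^p>\eta\Big]
=\bE^{p_\eta}_{X_\eta}\big[\varphi(1-\nu^{p_\eta}_s)\big].
\]
\item[(c)] For all $\sigma\in\cT_R(\bF^2)$ and $\tau\in\cT_R(\bF^1)$,
\[
\bE^p_x[\cP(\sigma,\tau^p)]\le\bE^p_x[\cP(\sigma^p,\tau^p)]
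\le\bE^p_x[\cP(\sigma^p,\tau)].
\]
\end{itemize}
\end{definition}

\noindent\textbf{Outline of the main theorem (Theorem \ref{thm:main}).}
There are a non-increasing function $\Gamma$, and a running maximum $M$ whose
initial value depends on $(x,p)$, for which the following rules form a PBE.
\begin{itemize}
\item Player 2 stops as soon as $X_t\le c(M_t)$.
\item If $\theta=0$, Player 1 waits until $T$.
\item If $\theta=1$, then given the path, Player 1 is still waiting at time
$t<T$ with probability $\Gamma(M_t)/\Psi(x,p)$.
\end{itemize}

\section{Construction of the tangent lines}\label{sec:lines}

In this section we often write $c$ for $c(m)$, and $\sup\varnothing=0$.

\subsection{The boundary and the survival function}
For $m\in(0,1]$, the tangent to $F$ at $m$ is
\[
L_1(y,m)\coloneqq F(m)+F'(m)(y-m)=yf(m)-(m-y)mf'(m).
\]
Thus $L_1(y,m)-G_1(y)=(m-y)\phi(y,m)$ for $y<m$, and in particular
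$L_1(c,m)=G_1(c)$. Together with $L_1(0,m)=-m^2f'(m)$ this gives
\begin{equation}\label{eq:L1}
L_1(y,m)=yg(c)+(y-c)\,\frac{m^2f'(m)}{c}.
\end{equation}
At $y=c$, the slopes of the line and of $G_1$ differ by
\begin{equation}\label{eq:B}
B(m)\coloneqq F'(m)-G_1'(c)=\frac{m^2f'(m)}{c}-cg'(c).
\end{equation}
The first inequality in Assumption \ref{ass}(vi) yields
\begin{equation}\label{eq:B1}
B(1)>(1-c(1))\,g'(c(1))>0.
\end{equation}
Set $m_0=\sup\{m\in(0,1]:B(m)\le0\}$. The regularity of $c$ is obtained as in
\cite[Lemma 2.8]{DHP}.

\begin{lemma}\label{lem:c}
The functions $c$ and $B$ are continuous on $(0,1]$, and $m_0<1$. On $(m_0,1]$
the function $c$ is $C^1$ and
\begin{equation}\label{eq:c'}
Bc'=(m-c)F''(m).
\end{equation}
In particular $c'>0$ on $(m_0,1)$.
\end{lemma}

\begin{proof}
If $m_n\to m>0$, every limit point of $c(m_n)$ is a zero of $L_1(\cdot,m)-G_1$
in $[0,x_g\wedge m]$. This function is negative at $0$ and positive at $m$, so
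by (v) the limit point is $c(m)$. Hence $c$ and $B$ are continuous, and $m_0<1$
by \eqref{eq:B1}. At $(c,m)$ the partial derivatives of $L_1(y,m)-G_1(y)$ are
$B(m)$ and $(c-m)F''(m)$. The implicit function theorem gives the rest (at
$m=1$, extend $f$ in a $C^2$ way).
\end{proof}

Let $\gamma\in C^1((m_0,1])$ be the solution of
\begin{equation}\label{eq:ode}
B\gamma'=c'\big(G_0''(c)+\gamma\,G_1''(c)\big),\qquad
\gamma(1)=\frac{(1-c(1))\,g'(c(1))}{B(1)}.
\end{equation}
It exists and is unique because the equation is linear, its coefficients are
continuous and $B>0$ on $(m_0,1]$. An equivalent identity is reached at the end
of the computation in \cite[Lemma 5.7]{DHP}; for us it is the definition. Since
$B'=F''-c'G_1''(c)$, the equation can also be written as
\begin{equation}\label{eq:ode2}
(\gamma B)'=c'G_0''(c)+\gamma F''.
\end{equation}

\begin{lemma}\label{lem:gamma}
There is $m_1\in[m_0,1)$ such that $0<\gamma<1$ on $(m_1,1]$ and $\gamma'<0$ on
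$(m_1,1)$, and such that either $m_1=0$, or $m_1>m_0$ and $\gamma(m_1)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:B1}, $\gamma(1)\in(0,1)$. Let $(m_1,1]\subset(m_0,1]$ be the
largest interval ending at $1$ on which $0<\gamma<1$. As $c<x_g$, we get from
\eqref{eq:ode} and \eqref{eq:mix}
\[
B\gamma'=c'\big((1-\gamma)G_0''(c)+\gamma g''(c)\big)<0\quad\text{on }(m_1,1).
\]
Suppose $m_1>0$, and let $\delta=\min_{m\in[m_1,1]}(m-c(m))>0$. By
\eqref{eq:ode2} and \eqref{eq:c'},
\[
\big(\log(\gamma B)\big)'\le\frac{F''}{B}=\frac{c'}{m-c}\le\frac{c'}{\delta}
\quad\text{on }(m_1,1).
\]
Integrating up to $1$ gives $B\ge\gamma B\ge\gamma(1)B(1)e^{-1/\delta}$ on that
interval. Hence $B(m_1)>0$, so $m_1>m_0$. Since $\gamma(m_1)>\gamma(1)>0$,
maximality forces $\gamma(m_1)=1$.
\end{proof}

Put
\[
I=[m_1,1]\setminus\{0\}\subset(m_0,1],\qquad
\Gamma(m)=\gamma(m\vee m_1)\quad\text{for }m\in(0,1].
\]
Then $\Gamma$ is continuous, non-increasing and $(0,1]$-valued. On $I$ it
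equals $\gamma$ and is strictly decreasing. We write $\Gamma^{-1}$ for the
inverse of its restriction to $I$.

\subsection{The second family of lines}
Define $H\in C^2((m_0,1])$ and its tangents by
\begin{equation}\label{eq:H}
\begin{gathered}
H''=-\gamma F'',\qquad H(1)=0,\qquad H'(1)=-g(c(1)),\\
L_0(y,m)\coloneqq H(m)+H'(m)(y-m).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:contact}
For $m\in(m_0,1]$,
\begin{equation}\label{eq:contact}
G_0'(c)-H'(m)=\gamma(m)B(m)\qquad\text{and}\qquad L_0(c,m)=G_0(c).
\end{equation}
\end{lemma}

\begin{proof}
Both identities hold at $m=1$, by the terminal conditions in \eqref{eq:ode} and
\eqref{eq:H}. The two sides of the first have the same derivative, by
\eqref{eq:ode2}. The first identity and \eqref{eq:c'} then give
\[
\frac{\ud}{\ud m}\big(G_0(c)-L_0(c,m)\big)
=c'\big(G_0'(c)-H'\big)+(m-c)H''=\gamma\big(Bc'-(m-c)F''\big)=0.\qedhere
\]
\end{proof}

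The key inequality says that the line $L_0+\Gamma L_1$ lies above
$G_0+\Gamma G_1$. For $m\in I$ let
\[
D(y,m)\coloneqq\big(L_0(y,m)-G_0(y)\big)+\Gamma(m)\big(L_1(y,m)-G_1(y)\big).
\]

\begin{proposition}\label{prop:D}
Let $m\in I$. Then $D(\cdot,m)$ is convex on $[0,x_g]$ and vanishes at $c(m)$.
Moreover $D(y,m)\ge0$ for all $y\in[0,m]$ with $y<1$.
\end{proposition}

\begin{proof}
Convexity is \eqref{eq:mix}. By Lemma \ref{lem:contact}, $D(c,m)=0$ and
$\partial_yD(c,m)=H'-G_0'(c)+\gamma B=0$. Hence $D(\cdot,m)\ge0$ on $[0,x_g]$.
If $x_g=1$, the proof is complete.

Now let $x_g<y\le m$ with $y<1$. As in \cite[Prop.~5.9]{DHP}, we compare with
$m=1$. For the rest of the proof put
\[
c=c(1)<y,\qquad a=\frac{f'(1)}{c},\qquad b=g'(c),\qquad
s=\frac{g(y)-g(c)}{y-c}>0.
\]
By \eqref{eq:H} and \eqref{eq:L1},
\[
L_0(y,1)-G_0(y)=-(y-c)(1-y)s<0,\qquad L_1(y,1)-G_1(y)=(y-c)(a-ys).
\]
Also $B(1)=a-cb$, $\gamma(1)B(1)=(1-c)b$ and $f(1)=L_1(1,1)=g(c)+(1-c)a$. Hence
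\[
\frac{B(1)D(y,1)}{y-c}=(1-c)b(a-ys)-(a-cb)(1-y)s
=b\big(f(1)-g(y)\big)-a(1-y)s.
\]
The right-hand side is non-negative by the second inequality in (vi). So
$D(y,1)\ge0$, and since $L_0(y,1)<G_0(y)$ we must have $L_1(y,1)>G_1(y)$.

For $n\in[m,1]$ we have $\partial_nL_1(y,n)=(y-n)F''(n)\le0$, and therefore
$L_1(y,n)\ge L_1(y,1)>G_1(y)$. Because $H''+\gamma F''=0$, it follows that
\[
\partial_nD(y,n)=\gamma'(n)\big(L_1(y,n)-G_1(y)\big)\le0,\qquad n\in(m,1).
\]
Thus $D(y,m)\ge D(y,1)\ge0$.
\end{proof}

\subsection{Agreement with the original formulae}
For $m\in I\setminus\{1\}$ define $u^0(y,m)=u^1(y,m)=g(y)$ if $0<y\le c(m)$,
and
\begin{equation}\label{eq:u}
u^0(y,m)=\frac{L_0(y,m)}{1-y},\qquad u^1(y,m)=\frac{L_1(y,m)}{y}
\qquad\text{if }c(m)<y\le m.
\end{equation}
In \cite{DHP} the objects $\gamma_{c_*},m^1_*,u^0_*,u^1_*$ are defined by the
formulae in the next proposition, and $\Gamma_*$ equals $1$ up to $m^1_*$ and
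$\gamma_{c_*}$ beyond it. The only role of the proposition is to show that
these are our $\gamma,m_1,u^0,u^1$ and $\Gamma$.

\begin{proposition}\label{prop:same}
There is a unique solution $U$ on $(0,1)$ of
\begin{equation}\label{eq:U}
U'(m)=\frac{1-c}{(1-m)(m-c)}\big(U(m)-g(c)\big),\qquad U(1-)=g(c(1)).
\end{equation}
For $m\in(m_0,1)$,
\begin{equation}\label{eq:quotient}
\gamma(m)=\frac{c}{m-c}\cdot
\frac{(1-c)(m-c)g'(c)-(1-m)\big(U(m)-g(c)\big)}{m^2f'(m)-c^2g'(c)},
\end{equation}
and $m_1=\sup\{m\in(m_0,1):\gamma(m)\ge1\}$. For $m\in I\setminus\{1\}$ and
$c<y\le m$,
\begin{align*}
u^0(y,m)&=g(c)+\frac{(y-c)(1-m)}{(1-y)(m-c)}\big(U(m)-g(c)\big),\\
u^1(y,m)&=g(c)+\frac{(y-c)\,m}{y\,(m-c)}\big(f(m)-g(c)\big).
\end{align*}
\end{proposition}

\begin{proof}
On $(m_0,1)$ put $U=H/(1-m)$, so that $U(1-)=-H'(1)=g(c(1))$. Interpolating
each line $L_j(\cdot,m)$ between $y=c$ and $y=m$ gives the formulae for $u^0$
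and $u^1$, and shows that the slope of $L_0(\cdot,m)$ is
\[
H'(m)=-g(c)+\frac{1-m}{m-c}\big(U(m)-g(c)\big).
\]
Since $H'=(1-m)U'-U$, this is \eqref{eq:U}. Inserting it in the first identity
of \eqref{eq:contact}, and using \eqref{eq:B}, gives \eqref{eq:quotient}. The
equation \eqref{eq:U} is linear with continuous coefficients on $(0,1)$, so $U$
extends to that interval. If $w$ is the difference of two solutions, then $|w|$
is non-decreasing and $w(1-)=0$, so $w=0$. The formula for $m_1$ follows from
Lemma \ref{lem:gamma}.
\end{proof}

\section{The equilibrium}\label{sec:equil}

\subsection{The strategies and the beliefs}
Let
\[
\pi(y,m)=\frac{y\Gamma(m)}{1-y+y\Gamma(m)},\qquad\text{so that}\qquad
\Psi\big(y,\pi(y,m)\big)=\Gamma(m).
\]
We consider the initial states $A=\{(x,p)\in(0,1)^2:\pi(x,1)<p\le x\}$. This
set contains the admissible set $A_1\cup A_2$ of \cite{DHP}, where
\[
A_1=\{(x,x):\pi(x,x)<x\},\qquad A_2=\{(x,p):\pi(x,1)<p\le\pi(x,x)\}.
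\]
Fix $(x,p)\in A$ and let $k=\Psi(x,p)$. On $A_2$ we have
$\Gamma(1)<k\le\Gamma(x)=\Gamma(x\vee m_1)$, and we set $m=\Gamma^{-1}(k)$. On
$A\setminus A_2$ we have $\Gamma(x)<k\le1$, hence $x>m_1$, and we set $m=x$.
In both cases $m=m(x,p)$ satisfies
\begin{equation}\label{eq:m}
m\in I,\qquad x\le m<1,\qquad\Gamma(m)\le k,\qquad
\Gamma(m)=k\ \text{ if }x<m.
\end{equation}
Let $M_t=m\vee\sup_{s\le t}X_s$, and define the profile $(\sigma^*,\tau^*)$ by
\begin{equation}\label{eq:profile}
\begin{gathered}
\sigma^*=\inf\{t\ge0:X_t\le c(M_t)\}\wedge T,\qquad
\tau^*_0=T,\qquad\tau^*_1=\rho\wedge T,\\
\text{where}\quad\rho=\inf\{t\ge0:1-\Gamma(M_t)/k>Z_1\}\in[0,\infty].
\end{gathered}
\end{equation}
Its generating processes are given by
\begin{equation}\label{eq:gen}
1-\zeta^p_t=\ind_{\{t<\sigma^*\}},\qquad
1-\xi^{0,p}_t=\ind_{\{t<T\}},\qquad
1-\xi^{1,p}_t=\ind_{\{t<T\}}\frac{\Gamma(M_t)}{k}.
\end{equation}
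States outside $A$ play no role, and there we let both players wait until $T$.
Since $m(x,p)$ is Borel, the generating processes are jointly measurable.

On $A_1\cup A_2$ these are the strategies of \cite[Thm.~6.7]{DHP}. Indeed, on
$A_2$ we have $k=\Gamma(M_0)$. On $A_1$ we have $k=1$ and $M_0=x$, so
$\xi^{1,p}$ starts with an atom of size $1-\Gamma(x)$. The boundary used in
\cite{DHP} is $c(M_t\vee m_1)\wedge M_t$, which equals $c(M_t)$ because
$M_t\in I$.

\begin{lemma}\label{lem:markov}
For $(x,p)\in A$ and $t<T$ we have $p_t=\pi(X_t,M_t)$ and $(X_t,p_t)\in A_2$.
Conditions (a) and (b) of Definition \ref{def:PBE} hold both for $S=A$ and for
$S=A_1\cup A_2$.
\end{lemma}

\begin{proof}
Let $\eta$ be an $\bF^2$-stopping time and work on $\{\eta<T\}$. Given the
whole path, the event $\{\tau^*>\eta\}$ has probability
$1-\theta+\theta\,\Gamma(M_\eta)/k$. The product of this with the density
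\eqref{eq:density} is a constant multiple of $1-\theta+\Gamma(M_\eta)\theta$.
The shifted path $\tilde X=X_{\eta+\cdot}$ also exits at $\theta$. So for any
bounded measurable functional $\Phi$, the strong Markov property under $\sP_x$
and \eqref{eq:density} give
\begin{equation}\label{eq:restart}
\bE^p_x\big[\Phi(\tilde X)\big|\cF^2_\eta,\tau^*>\eta\big]
=\frac{\sE_x\big[(1-\theta+\Gamma(M_\eta)\theta)\,\Phi(\tilde X)\big|
\cF^2_\eta\big]}{1-X_\eta+\Gamma(M_\eta)X_\eta}
=\bE^{\pi(X_\eta,M_\eta)}_{X_\eta}[\Phi(X)].
\end{equation}
As usual, $\Phi$ may also depend on an $\cF^2_\eta$-measurable parameter.

Taking for $\Phi$ the exit point yields $p_\eta=\pi(X_\eta,M_\eta)$. Thus
$\pi(X_t,M_t)$ is a continuous version of the belief. For all $t<T$ we then have
$\Psi(X_t,p_t)=\Gamma(M_t)\in(\Gamma(1),\Gamma(X_t)]$, so $(X_t,p_t)\in A_2$
and $m(X_t,p_t)=M_t$. As $\Gamma>0$, condition (a) follows.

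In particular, the construction \eqref{eq:profile} applied to the path
$\tilde X$ and the belief $p_\eta$ has running maximum $M_{\eta+\cdot}$, and
$\Gamma(M_\eta)$ in place of $k$. By \eqref{eq:gen}, each
$\nu\in\{\zeta,\xi^0,\xi^1\}$ therefore satisfies
\[
1-\nu^p_{\eta+s}(X)=\big(1-\nu^p_\eta(X)\big)
\big(1-\nu^{p_\eta}_s(\tilde X)\big).
\]
Condition (b) is now \eqref{eq:restart} with $\Phi=\varphi(1-\nu^{p_\eta}_s)$.
\end{proof}

\subsection{Verification}
The only stochastic calculus we need is the following case of the
Az\'ema--Yor identity \cite{AY}.

\begin{lemma}\label{lem:AY}
For $j=0,1$, the process $N^j_t=L_j(X_t,M_t)$ is a bounded $\bG$-martingale
under $\sP_x$.
\end{lemma}

\begin{proof}
Both $F$ and $H$ are $C^2$ on $[m,1]$, so $N^0$ and $N^1$ are bounded. As $M$
is continuous and increases only when $X=M$, integration by parts gives
\[
\ud N^1_t=F'(M_t)\,\ud X_t+F''(M_t)(X_t-M_t)\,\ud M_t=F'(M_t)\,\ud X_t.
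\]
In the same way $\ud N^0_t=H'(M_t)\,\ud X_t$.
\end{proof}

By Proposition \ref{prop:same}, the assertions about $A_1\cup A_2$ in the next
theorem are exactly \cite[Thm.~6.7]{DHP}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the profile \eqref{eq:profile} is a PBE with
admissible set $A_1\cup A_2$, and also with admissible set $A$. For
$(x,p)\in A$, $\sigma\in\cT_R(\bF^2)$ and $\tau\in\cT_R(\bF^1)$,
\begin{equation}\label{eq:saddle}
\bE^p_x[\cP(\sigma,\tau^*)]\le V(x,p)\le\bE^p_x[\cP(\sigma^*,\tau)],
\end{equation}
where $V(x,p)=(1-p)u^0(x,m)+pu^1(x,m)$ and $m=m(x,p)$. Thus $V$ is the value of
the game. In terms of $v=(1-\pi)u^0+\pi u^1$,
\begin{equation}\label{eq:V}
V(x,p)=
\begin{cases}
xf(x)\big(1-\Gamma(x)\big)+\big(1-x+x\Gamma(x)\big)v(x,x),&(x,p)\in A_1,\\
v\big(x,\Gamma^{-1}(\Psi(x,p))\big),&(x,p)\in A_2.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{eq:V} holds on $A_2$ because there $p=\pi(x,m)$, and on $A_1$
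because there $p=m=x$ and $u^1(x,x)=f(x)$. Taking
$(\sigma,\tau)=(\sigma^*,\tau^*)$ shows that \eqref{eq:saddle} implies
condition (c) of Definition \ref{def:PBE}. By Lemma \ref{lem:markov}, it
remains to prove \eqref{eq:saddle}.

Put $\ell=N^0_0+kN^1_0=L_0(x,m)+kL_1(x,m)$. By \eqref{eq:density} and
\eqref{eq:u},
\begin{equation}\label{eq:target}
(1-x+kx)V(x,p)=
\begin{cases}
\ell,&x>c(m),\\
\ell-D(x,m),&x\le c(m).
\end{cases}
\end{equation}
In the second case we used that $V(x,p)=g(x)$ and that $k=\Gamma(m)$, by
\eqref{eq:m}. We compare \eqref{eq:target} with the payoff $J$ of
\eqref{eq:J}.

\medskip
\textbf{Part 1: Player 2 uses $\sigma^*$.}
If $x\le c(m)$, then $\sigma^*=0$ and $\cP(\sigma^*,\tau)\ge g(x)=V(x,p)$. Let
$x>c(m)$. By continuity of $X-c(M)$ and positivity of $c$, either
$X_{\sigma^*}=c(M_{\sigma^*})$ or $X_{\sigma^*}=M_{\sigma^*}=1$. In both cases
$G_0(X_{\sigma^*})=N^0_{\sigma^*}$, by \eqref{eq:contact} and $G_0(1)=H(1)=0$.
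Since $g\le h\le f$, and $G_0(X)$ is a bounded supermartingale by concavity,
\[
\sE_x\big[(1-X_{\sigma^*\wedge\tau_0})\cP(\sigma^*,\tau_0)\big]
\ge\sE_x\big[G_0(X_{\sigma^*\wedge\tau_0})\big]
\ge\sE_x\big[G_0(X_{\sigma^*})\big]=N^0_0.
\]
Next we claim that, with $\eta=\sigma^*\wedge\tau_1$,
\[
X_\eta\,\cP(\sigma^*,\tau_1)\ge N^1_\eta.
\]
If $\tau_1<\sigma^*$ or $X_\eta=1$, the left-hand side is $F(X_\eta)$ (recall
that $h(1)=f(1)$), and $F$ lies above its tangents. Otherwise
$X_\eta=c(M_\eta)$, and the left-hand side is at least $G_1(X_\eta)=N^1_\eta$.
This proves the claim. Optional sampling and \eqref{eq:J} give
$J(\sigma^*,\tau)\ge\ell$, as required.

\medskip
\textbf{Part 2: Player 1 uses $\tau^*$.}
First, $X_\rho=M_\rho$ on $\{\rho<\infty\}$. Indeed, if $X_t<M_t$, then
$1-\Gamma(M)/k$ is constant near $t$, and for $t=0$ that constant is zero by
\eqref{eq:m}. So $\rho\ne t$.

We now claim that
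\begin{align}
(1-X_\sigma)\,\cP(\sigma,T)
&=N^0_\sigma-\ind_{\{X_\sigma<1\}}\big(N^0_\sigma-G_0(X_\sigma)\big),
\label{eq:path0}\\
X_{\sigma\wedge\rho}\,\cP(\sigma,\tau^*_1)
&\le N^1_{\sigma\wedge\rho}
-\ind_{\{\rho>\sigma\}}\ind_{\{X_\sigma<1\}}
\big(N^1_\sigma-G_1(X_\sigma)\big).\label{eq:path1}
\end{align}
Both sides of \eqref{eq:path0} equal $G_0(X_\sigma)$, because $h(0)=g(0)$ and
$L_0(1,1)=0$. For \eqref{eq:path1} there are three cases.
\begin{itemize}
\item If $\rho\le\sigma$, the left-hand side is at most $F(X_\rho)$, which
equals $N^1_\rho$ because $X_\rho=M_\rho$.
\item If $\rho>\sigma$ and $X_\sigma<1$, both sides equal $G_1(X_\sigma)$.
\item If $\rho>\sigma$ and $X_\sigma=1$, both sides equal $h(1)=f(1)$.
\end{itemize}
The device $Z_1$ is independent of $(X,\sigma)$, so
$\sP_x(\rho>\sigma\,|\,X,\sigma)=\Gamma(M_\sigma)/k$. Add $k$ times
\eqref{eq:path1} to \eqref{eq:path0} and take expectations. Since
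$\sigma\wedge\rho=\sigma\wedge\tau^*_1$, formula \eqref{eq:J} and optional
sampling give
\begin{equation}\label{eq:upper}
J(\sigma,\tau^*)\le\ell-\sE_x\big[\ind_{\{X_\sigma<1\}}D(X_\sigma,M_\sigma)\big].
\end{equation}
The integrand is non-negative by Proposition \ref{prop:D}. This settles the
case $x>c(m)$.

If $x\le c(m)$, let $\eta=\sigma\wedge\inf\{t\ge0:X_t=c(m)\}$, so that
$X_\eta\in[0,c(m)]$ and $M_\eta=m$. The integrand in \eqref{eq:upper} is at
least $D(X_\eta,m)$: the two agree if $\eta=\sigma$, and otherwise
$D(X_\eta,m)=0$. As $D(\cdot,m)$ is convex on $[0,c(m)]$, Jensen's inequality
gives $\sE_x[D(X_\eta,m)]\ge D(x,m)$. Hence
$J(\sigma,\tau^*)\le\ell-D(x,m)$, which by \eqref{eq:target} completes the
proof.
\end{proof}

\begin{remark}
We used only that $X$ is a continuous strong Markov martingale in $[0,1]$ that
is absorbed at $\{0,1\}$ in finite time. The proof therefore applies, without a
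time change, to the diffusions of \cite[App.~B]{DHP} once they are put in
natural scale.
\end{remark}

\section{Examples}\label{sec:examples}

Equation \eqref{eq:ode} also gives the strategies without first solving
\eqref{eq:U}. If $g(y)=\alpha y$, then $G_1''=-G_0''=2\alpha$, and the equation
becomes
\begin{equation}\label{eq:linear}
\big(\log(1-\gamma)\big)'=2\alpha c'/B.
\end{equation}
We apply this to two examples from \cite[Sec.~7]{DHP}. In both, $m_1=0$ and
$\Gamma=\gamma$.

\subsection{A linear boundary}
Let $f(y)=y$ and $g(y)=\alpha y$ with $\alpha\in(0,1)$. Then $c(m)=\lambda m$,
where $\lambda\in(\frac12,1)$ solves $\alpha\lambda^2=2\lambda-1$. We have
$B(m)=2m(1-\lambda)/\lambda$ and $1-\gamma(1)=1/(2\lambda)$, so
\eqref{eq:linear} gives
\[
\Gamma(m)=1-\frac1{2\lambda}\,m^{\frac{2\lambda-1}{1-\lambda}}.
\]

\subsection{A quadratic boundary}
Let $g(y)=y$ and $f(y)=(1+\beta y+\beta^2y^2)/(3\beta)$ with $\beta\in(0,1)$.
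Then $c(m)=\beta m^2$, $B(m)=(1-\beta m)(1+3\beta m)/(3\beta)$ and
$1-\gamma(1)=1/(1+3\beta)$. The right-hand side of \eqref{eq:linear} is
$\frac{3\beta}{1-\beta m}-\frac{3\beta}{1+3\beta m}$, and so
\[
\Gamma(m)=1-\frac{(1-\beta)^3}{(1-\beta m)^3(1+3\beta m)}.
\]

\begin{thebibliography}{99}

\bibitem{AY}
J.~Az\'ema and M.~Yor.
Une solution simple au probl\`eme de Skorokhod.
In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721,
pages 90--115. Springer, 1979.

\bibitem{CEO}
L.~Carraro, N.~El~Karoui, and J.~Ob\l\'oj.
On Az\'ema--Yor processes, their optimal properties and the
Bachelier--drawdown equation.
\emph{Ann.\ Probab.}, 40(1):372--400, 2012.

\bibitem{DK}
S.~Dayanik and I.~Karatzas.
On the optimal stopping problem for one-dimensional diffusions.
\emph{Stochastic Process.\ Appl.}, 107(2):173--212, 2003.

\bibitem{DEG}
T.~De~Angelis, E.~Ekstr\"om, and K.~Glover.
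Dynkin games with incomplete and asymmetric information.
\emph{Math.\ Oper.\ Res.}, 47(1):560--586, 2022.

\bibitem{DHP}
T.~De~Angelis, D.~Hobson, and J.~Palczewski.
Perfect Bayesian equilibrium in a zero-sum stopping game with asymmetric
foresight. arXiv:2611.37163, 2026.

\bibitem{DMP}
T.~De~Angelis, N.~Merkulov, and J.~Palczewski.
On the value of non-Markovian Dynkin games with partial and asymmetric
information.
\emph{Ann.\ Appl.\ Probab.}, 32(3):1774--1813, 2022.

\bibitem{DPS}
T.~De~Angelis, J.~Palczewski, and J.~Smith.
Martingale theory for Dynkin games with asymmetric information.
arXiv:2510.15616, 2025.

\bibitem{EV}
E.~Ekstr\"om and S.~Villeneuve.
On the value of optimal stopping games.
\emph{Ann.\ Appl.\ Probab.}, 16(3):1576--1596, 2006.

\bibitem{GG}
F.~Gensbittel and C.~Gr\"un.
Zero-sum stopping games with asymmetric information.
\emph{Math.\ Oper.\ Res.}, 44(1):277--302, 2019.

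\bibitem{Grun}
C.~Gr\"un.
On Dynkin games with incomplete information.
\emph{SIAM J.\ Control Optim.}, 51(5):4039--4065, 2013.

\bibitem{Hobson}
D.~Hobson.
Robust hedging of the lookback option.
\emph{Finance Stoch.}, 2(4):329--347, 1998.

\bibitem{Obloj}
J.~Ob\l\'oj.
A complete characterization of local martingales which are functions of
Brownian motion and its maximum.
\emph{Bernoulli}, 12(6):955--969, 2006.

\bibitem{OST}
J.~Ob\l\'oj, P.~Spoida, and N.~Touzi.
Martingale inequalities for the maximum via pathwise arguments.
arXiv:1409.6255, 2014.

\end{thebibliography}

\end{document}
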